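\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\begin{center}
{\large\bf A two-variable approach to log-concavity\\
of independence polynomials of spiders}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.}
The independence polynomial of a tree need not be log-concave. In 2025, Li, Li,
Yang and Zhang showed that it is log-concave for every spider, by constructing an
injection that cancels the negative terms in a sum of chromatic symmetric
functions. We give a short algebraic proof of their theorem. For the independence
polynomial $I(t)$ of a spider we expand $I(x)I(y)$ over the subsets of the legs,
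and check that the coefficients of each summand increase towards the diagonal.
The only tools are the three-term recurrence for paths and the unimodality of the
binomial coefficients. The same expansion covers pineapple graphs, even with
several complete graphs attached.

\section{Introduction}\label{sec-intro}

For a finite simple graph $G$, let $i_k$ be the number of $k$-element sets of
pairwise nonadjacent vertices. The polynomial $I_G(t)=\sum_{k\ge0}i_kt^k$ is the
\emph{independence polynomial} of Gutman and Harary \cite{GH83}. A polynomial
$\sum_k a_kt^k$ with positive coefficients is \emph{log-concave} if
$a_k^2\ge a_{k+1}a_{k-1}$ for all $k\ge1$, and \emph{strongly log-concave} if
$a_ka_l\ge a_{k+j}a_{l-j}$ whenever $k\ge l\ge j\ge0$. Either property forces the
coefficients to be unimodal.

Alavi, Malde, Schwenk and Erd\H{o}s \cite{AMSE87} asked in 1987 whether $I_G(t)$
is unimodal for every tree $G$. Fang, Lu, Nevo, Yao and Zheng \cite{FLNYZ26}
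recently proved this for all sufficiently large forests. A computer-assisted
proof for all forests is presented by Li, Vallier and Zhang \cite{LVZ26}, who
attribute the first proof to Zhang and Li. Log-concavity is a separate matter,
since it fails for some trees \cite{KLYM23}. It holds for claw-free graphs
\cite{Ham90,CS07}, and for several families that can be treated with Lorentzian
polynomials \cite{BH24,LT26}.

Given a partition $\lambda=(\lambda_1,\ldots,\lambda_m)$, the \emph{spider}
$S(\lambda)$ consists of a vertex, the \emph{torso}, joined to one end of each of
$m$ disjoint paths, the \emph{legs}, which have $\lambda_1,\ldots,\lambda_m$
vertices. Levit and Mandrescu \cite{LM04} proved log-concavity for well-covered
spiders. The general case was settled by Li, Li, Yang and Zhang \cite{LLYZ25}
through the symmetric function
\[
Y_G=\prod_{i\ge1}I_G(x_i),
\]
which Stanley \cite{Sta98} had identified as the generating function of the
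proper multicolorings of $G$. They call a symmetric function
\emph{$2$-Schur-positive} if every Schur function indexed by a partition with at
most two parts has a nonnegative coefficient in it.

\begin{thm}[{\cite[Theorem 3.1]{LLYZ25}}]\label{thm-spider}
For every partition $\lambda$, the polynomial $I_{S(\lambda)}(t)$ is strongly
log-concave and $Y_{S(\lambda)}$ is $2$-Schur-positive.
\end{thm}

The proof in \cite{LLYZ25}, which to our knowledge has been the only one, writes
$Y_{S(\lambda)}$ as a sum of normalized chromatic symmetric functions of clan
graphs. It classifies the summands, maps the bad ones injectively to good ones,
and counts stable partitions to verify the cancellation. The method has since
been applied to further trees \cite{Li26}.

Our purpose is to give a simpler proof of Theorem~\ref{thm-spider}. We keep two
ideas from \cite{LLYZ25}: log-concavity is read as Schur-positivity for
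partitions with at most two parts, and two legs together pay for a negative term.
However, we compute directly with the polynomial $I_G(x)I_G(y)$, so that no
colorings or clan graphs appear. The classification becomes the expansion of a
product. The injection and the counting are replaced by a single inequality for
two paths, Lemma~\ref{lem-two}, which follows from a short induction. No result
of \cite{LLYZ25} is assumed.

Section~\ref{sec-tools} sets up positivity in two variables and proves the facts
about paths that we need. Section~\ref{sec-lc} contains the proof of
Theorem~\ref{thm-spider} and its extension to pineapple graphs.

\section{Two-variable positivity and log-concavity}\label{sec-tools}

In this section we first translate log-concavity into a property of polynomials
in two variables, and then study these polynomials for paths.

Put $e_1=x+y$ and $e_2=xy$. A polynomial is \emph{$e$-positive} if it is a
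polynomial in $e_1,e_2$ with nonnegative coefficients, zero included. We write
$F\ge_eH$ if $F-H$ is $e$-positive. Such inequalities between $e$-positive
polynomials may be added and multiplied. A symmetric polynomial
$F=\sum c_{k,l}x^ky^l$ is \emph{$s$-positive} if
\[
c_{k,l}\ge c_{k+1,l-1}\qquad\text{for all }k\ge l\ge0,
\]
where coefficients with a negative index are zero. In words, the coefficients of
each homogeneous component are nonnegative and weakly increase towards the
middle. Sums of $s$-positive polynomials are $s$-positive. Note that
\begin{equation}\label{eq-diff}
c_{k,l}-c_{k+1,l-1}=[x^{k+1}y^l]\,(x-y)F.
\end{equation}

The first statement is a form of \cite[Theorem 1.3]{LLYZ25}, for which we give a
direct proof.

\begin{prop}\label{prop-equiv}
Let $P(t)=a_0+a_1t+\cdots+a_rt^r$ have positive coefficients, with $a_0=1$. The
following are equivalent:
\begin{itemize}
\item[\textup{(i)}] $P(x)P(y)$ is $s$-positive;
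\item[\textup{(ii)}] $P(t)$ is strongly log-concave;
\item[\textup{(iii)}] $P(t)$ is log-concave;
\item[\textup{(iv)}] $\prod_{i\ge1}P(x_i)$ is $2$-Schur-positive.
\end{itemize}
\end{prop}

\begin{proof}
Condition (i) says that $a_ka_l\ge a_{k+1}a_{l-1}$ for $k\ge l\ge0$. Iterating
gives (ii), which contains (iii). Under (iii) the ratios $a_l/a_{l-1}$ weakly
decrease, and this gives (i).

For (iv), set $x_1=x$, $x_2=y$ and $x_3=x_4=\cdots=0$. Schur functions with more
than two parts vanish, and $s_{(k,l)}$ becomes
$(x^{k+1}y^l-x^ly^{k+1})/(x-y)$; see \cite[Section I.3]{Mac95}. By
\eqref{eq-diff}, the coefficient of $s_{(k,l)}$ in $\prod_iP(x_i)$ is therefore
$a_ka_l-a_{k+1}a_{l-1}$. So (iv) is the same as (i).
\end{proof}

The next lemma is the two-variable case of Pieri's rule.

\begin{lem}\label{lem-prod}
If $E$ is $e$-positive and $F$ is $s$-positive, then $EF$ is $s$-positive. In
particular, taking $F=1$, every $e$-positive polynomial is $s$-positive.
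\end{lem}

\begin{proof}
It suffices to treat $E=e_1$ and $E=e_2$. Write $(x-y)F=\sum h_{a,b}x^ay^b$. Then
$h_{a,b}\ge0$ for $a>b$ by \eqref{eq-diff}, and $h_{a,a}=0$ by antisymmetry. For
$a>b$, the coefficients of $x^ay^b$ in $(x-y)e_1F$ and $(x-y)e_2F$ are
$h_{a-1,b}+h_{a,b-1}$ and $h_{a-1,b-1}$, and both are nonnegative.
\end{proof}

We now turn to paths. Let $p_n(t)$ be the independence polynomial of the path
with $n$ vertices, and let $p_{-1}=p_0=1$. An independent set either omits or
contains the first vertex, so $p_n=p_{n-1}+tp_{n-2}$ for $n\ge1$. Define the
symmetric polynomials $W_n=p_n(x)p_n(y)$ for $n\ge-1$, and $V_{-1}=V_0=0$. For
$n\ge1$ let
\begin{equation}\label{eq-def}
V_n=W_{n-2}+e_2V_{n-2},\qquad D_n=e_1V_n+e_2W_{n-2}+e_2V_{n-1}.
\end{equation}
The first identity below is a version of the classical Christoffel--Darboux
formula.

\begin{lem}\label{lem-path}
We have
\begin{align}
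p_n(x)p_{n-1}(y)&=V_{n+1}+xV_n &&(n\ge0),\label{eq-mixed}\\
W_n&=V_{n+1}+D_n &&(n\ge1).\label{eq-W}
\end{align}
Moreover, all the polynomials $V_n$, $D_n$ and $W_n$ are $e$-positive.
\end{lem}

\begin{proof}
For $n=0$ both sides of \eqref{eq-mixed} equal $1$. Let $n\ge1$ and assume
\eqref{eq-mixed} for $n-1$. Using it with $x$ and $y$ interchanged, we get
\[
p_n(x)p_{n-1}(y)=W_{n-1}+xp_{n-2}(x)p_{n-1}(y)
=W_{n-1}+x(V_n+yV_{n-1})=V_{n+1}+xV_n.
\]
This proves \eqref{eq-mixed}. Next,
\begin{align*}
W_n&=p_n(x)p_{n-1}(y)+y\bigl(p_{n-1}(x)+xp_{n-2}(x)\bigr)p_{n-2}(y)\\
&=(V_{n+1}+xV_n)+y(V_n+xV_{n-1})+e_2W_{n-2}=V_{n+1}+D_n.
\end{align*}
Since $W_{-1}=W_0=1$ and $V_{-1}=V_0=0$, the $e$-positivity follows by induction
from \eqref{eq-def} and \eqref{eq-W}.
\end{proof}

By \eqref{eq-def} we have $D_n\ge_ee_1V_n$. The key point is that, in a product
of two such inequalities, one factor $e_1$ can be traded for $e_2$.

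\begin{lem}\label{lem-two}
For all $a,b\ge1$ we have $D_aD_b\ge_ee_1e_2V_aV_b$.
\end{lem}

\begin{proof}
We use induction on $a+b$. First,
\[
W_{a-2}W_{b-2}\ge_ee_1e_2V_{a-2}V_{b-2}.
\]
Indeed, if $\min(a,b)\le2$ then the right side is zero. Otherwise
$W_{a-2}W_{b-2}\ge_eD_{a-2}D_{b-2}$ by \eqref{eq-W}, and the induction hypothesis
applies. Since $D_n\ge_ee_1V_n+e_2W_{n-2}$, it follows that
\begin{align*}
D_aD_b&\ge_ee_1e_2(V_aW_{b-2}+W_{a-2}V_b)+e_2^2W_{a-2}W_{b-2}\\
&\ge_ee_1e_2(V_aW_{b-2}+W_{a-2}V_b+e_2^2V_{a-2}V_{b-2})\\
&=e_1e_2(V_aV_b+W_{a-2}W_{b-2})\ \ge_e\ e_1e_2V_aV_b.
\end{align*}
The equality comes from substituting $e_2V_{n-2}=V_n-W_{n-2}$ for $n=a$ and
$n=b$.
\end{proof}

\section{Log-concavity for spiders and pineapple graphs}\label{sec-lc}

We prove Theorem~\ref{thm-spider} in the first subsection. In the second we check
that a complete graph attached to the torso behaves like one more leg.

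\subsection{Independence polynomials of spiders}

Write $I=I_{S(\lambda)}$. By Proposition~\ref{prop-equiv}, our task is to show
that $I(x)I(y)$ is $s$-positive. We record what Section~\ref{sec-tools} says
about each leg, expand $I(x)I(y)$ over the subsets of the legs, and examine one
summand at a time.

\begin{proof}[Proof of Theorem~\ref{thm-spider}]
\textbf{Step 1: the data of a leg.}
Let $A_i=p_{\lambda_i}$ and $B_i=p_{\lambda_i-1}$. Separating the independent
sets according to whether they contain the torso gives
\begin{equation}\label{eq-I}
I(t)=\prod_iA_i(t)+t\prod_iB_i(t).
\end{equation}
Put $u_i=V_{\lambda_i+1}$, $v_i=V_{\lambda_i}$ and $d_i=D_{\lambda_i}$. By
\eqref{eq-def} and Lemmas~\ref{lem-path} and~\ref{lem-two}:
\begin{itemize}
\item[(a)] $u_i$, $v_i$, $d_i$ and $B_i(x)B_i(y)$ are $e$-positive;
\item[(b)] $A_i(x)A_i(y)=u_i+d_i$ and $A_i(x)B_i(y)=u_i+xv_i$;
\item[(c)] $d_i\ge_ee_1v_i$, and $d_id_j\ge_ee_1e_2v_iv_j$ for $i\ne j$.
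\end{itemize}
The remaining steps use only \eqref{eq-I} and (a)--(c).

\medskip\noindent
\textbf{Step 2: expanding $I(x)I(y)$.}
For a set $J$ of legs, let $v_J=\prod_{i\in J}v_i$ and $d_J=\prod_{i\in J}d_i$.
By \eqref{eq-I} and (b),
\begin{align*}
I(x)I(y)&=e_2\prod_iB_i(x)B_i(y)+\prod_i(u_i+d_i)
+y\prod_i(u_i+xv_i)+x\prod_i(u_i+yv_i)\\
&=e_2\prod_iB_i(x)B_i(y)+\sum_JT_J\prod_{i\notin J}u_i,
\end{align*}
where
\[
T_J=d_J+(x^ky+xy^k)v_J,\qquad k=|J|.
\]
By (a) and Lemma~\ref{lem-prod}, it is enough to prove that every $T_J$ is
$s$-positive.

\medskip\noindent
\textbf{Step 3: positivity of $T_J$.}
For $k=0,1,2$, the polynomial $x^ky+xy^k$ equals $e_1$, $2e_2$, $e_1e_2$
respectively, so $T_J$ is $e$-positive.

Let $k\ge3$. Apply the second inequality in (c) to two elements of $J$ and the
first to the other $k-2$. This gives $d_J\ge_ee_1^{k-1}e_2v_J$, so that
\[
T_J\ge_ee_2v_J\bigl((x+y)^{k-1}+x^{k-1}+y^{k-1}\bigr).
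\]
The last factor is homogeneous, with coefficients
\[
2,\ \binom{k-1}{1},\ \binom{k-1}{2},\ \ldots,\ \binom{k-1}{k-2},\ 2.
\]
As $k-1\ge2$, these weakly increase towards the middle, so this factor is
$s$-positive. By Lemma~\ref{lem-prod}, so is $T_J$.
\end{proof}

\subsection{Independence polynomials of pineapple graphs}

The \emph{pineapple graph} $Pi(n,\lambda)$ arises from $S(\lambda)$ and the
complete graph $K_n$ by making the torso one of the vertices of $K_n$. Its
independence polynomial is log-concave by \cite[Theorem 3.5]{LLYZ25}. The proof
above gives this as well, and allows any number of complete graphs.

\begin{thm}\label{thm-pineapple}
Let $G$ be obtained from a spider and finitely many disjoint complete graphs by
identifying one vertex of each complete graph with the torso. Then $I_G(t)$ is
strongly log-concave and $Y_G$ is $2$-Schur-positive.
\end{thm}

\begin{proof}
Attaching $K_1$ changes nothing. Each attached $K_{c+1}$ with $c\ge1$ contributes
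to \eqref{eq-I} a further index $i$, with $A_i=1+ct$ and $B_i=1$. For this index
take
\[
u_i=1,\qquad v_i=c,\qquad d_i=ce_1+c^2e_2.
\]
Then (a), (b) and the first inequality in (c) hold. Since $c^2\ge c$, we also
have $d_i\ge_ee_2v_i$. Multiplying by $d_j\ge_ee_1v_j$ gives the second
inequality in (c) for every $j\ne i$, whether $j$ indexes a leg or a complete
graph. Steps 2 and 3 now show that $I_G(x)I_G(y)$ is $s$-positive, and
Proposition~\ref{prop-equiv} finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMSE87}
Y. Alavi, P.J. Malde, A.J. Schwenk and P. Erd\H{o}s, The vertex independence
sequence of a graph is not constrained, \emph{Congr. Numer.} 58 (1987), 15--23.

\bibitem{BH24}
A. Bendjeddou and L. Hardiman, Lorentzian polynomials and the independence
sequences of graphs, arXiv:2405.00511.

\bibitem{CS07}
M. Chudnovsky and P. Seymour, The roots of the independence polynomial of a
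clawfree graph, \emph{J. Combin. Theory Ser. B} 97 (2007), 350--357.

\bibitem{FLNYZ26}
E.X. Fang, J. Lu, E. Nevo, Y. Yao and H. Zheng, Unimodality of independence
polynomials for sufficiently large forests, arXiv:2609.20961.

\bibitem{GH83}
I. Gutman and F. Harary, Generalizations of the matching polynomial,
\emph{Utilitas Math.} 24 (1983), 97--106.

\bibitem{Ham90}
Y.O. Hamidoune, On the numbers of independent $k$-sets in a claw free graph,
\emph{J. Combin. Theory Ser. B} 50 (1990), 241--244.

\bibitem{KLYM23}
O. Kadrawi, V.E. Levit, R. Yosef and M. Mizrachi, On computing of independence
polynomials of trees, IntechOpen, 2023.

\bibitem{LM04}
V.E. Levit and E. Mandrescu, Very well-covered graphs with log-concave
independence polynomials, arXiv:math/0411239.

\bibitem{LLYZ25}
E.Y.H. Li, G.M.X. Li, A.L.B. Yang and Z.-X. Zhang, A symmetric function approach
to log-concavity of independence polynomials, arXiv:2501.04245.

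\bibitem{Li26}
G.M.X. Li, Unimodality of independence polynomials of two family of trees,
arXiv:2603.03025.

\bibitem{LVZ26}
W. Li, K. Vallier and T. Zhang, Unimodality of forest independence polynomials,
arXiv:2610.07943.

\bibitem{LT26}
L.L. Liu and H. Tang, Lorentzian polynomials and log-concavity of the
independence polynomials of graphs, arXiv:2609.37553.

\bibitem{Mac95}
I.G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford
University Press, 1995.

\bibitem{Sta98}
R.P. Stanley, Graph colorings and related symmetric functions: ideas and
applications, \emph{Discrete Math.} 193 (1998), 267--286.

\end{thebibliography}

\end{document}
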